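\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Cosine universality]{Cosine universality for high derivatives of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local expansion for derivatives of real entire functions of order less than two with zeros in a strip. It yields the cosine universality conjectured by Farmer and Rhoades, with the optimal rate $1/n$, for all such nonconstant functions that are bounded on the real axis. We also obtain a sharp condition on the gaps between the zeros, and a necessary and sufficient condition for even functions with real zeros.
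\end{abstract}

\maketitle

\section{Introduction}

The study of zeros of successive derivatives of an entire function goes back to P\'olya, see his survey \cite{Po}. Farmer and Rhoades \cite{FR} and Berry \cite{Be} observed that differentiation tends to equalize the distances between real zeros, so that a derivative of high order looks locally like a cosine. The prediction that this happens for all sufficiently regular real entire functions is known as the Cosine Universality conjecture \cite{FR}, \cite{Fa}. For polynomials, repeated differentiation corresponds on the global scale to taking free convolution powers \cite{St}, \cite{HK}, \cite{AGP}. Further links between entire functions and free probability can be found in \cite{COR} and \cite{CJ}.

Here we treat the conjecture by means of a saddle point equation, a form of the subordination equation which Chistyakov and G\"otze \cite{CG} used to expand densities in the free central limit theorem. We obtain a local expansion of the $n$-th derivative with an error controlled by a single parameter. Lower bounds for this parameter give cosine universality without symmetry and without any asymptotic law for the zeros.

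The results and their relation to earlier work are described in Section~2. Section~3 contains auxiliary statements. In Section~4 we pass to functions with real zeros, and in Section~5 we study the subordination equation. The local expansion is proved in Section~6. Sections~7, 8 and 9 deal with functions which are small on the real axis, functions with small gaps between zeros, and even functions, respectively. In Section~10 we show that the gap condition is sharp.

\section{Results}

For $\Delta\ge0$ let $\LL_\Delta$ be the class of functions
\begin{equation}\label{class}
f(z)=c_f\,z^m e^{-az^2+bz}\prod_j\Big(1-\frac z{\rho_j}\Big)e^{z/\rho_j},
\end{equation}
where $c_f\ne0$ and $b$ are real, $a\ge0$, $m\in\{0,1,\dots\}$, and the finite or infinite sequence of nonzero numbers $\rho_j$ is symmetric about the real axis and satisfies $|\Im\rho_j|\le\Delta$ and $\sum|\rho_j|^{-2}<\infty$. Thus $\LL_0$ is the Laguerre--P\'olya class. By Hadamard's theorem, $\LL_\Delta$ contains every real entire function $f\not\equiv0$ of order less than two with zeros in the strip $|\Im z|\le\Delta$. The class is invariant under real translations. Zeros are always counted with multiplicity, and $M_f(r):=\max_{|z|=r}|f(z)|$.

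We say that $f$ has the \emph{cosine property} if there are real $A_n,B_n,D_n$ and $C_n>0$, with $D_n=O(C_n)$, such that
\begin{equation}\label{cos}
A_ne^{B_nz}f^{(n)}(C_nz+D_n)\to\cos z,\qquad n\to\infty,
\end{equation}
uniformly on compact subsets of $\C$. By Hurwitz's theorem, any fixed number of zeros of $f^{(n)}$ nearest to the origin are then eventually real and simple, and their spacings are $(\pi+o(1))C_n$.

Farmer and Rhoades \cite{FR} considered functions of order one whose zeros are real and have a linear density. They conjectured that \eqref{cos} holds, with bounded $D_n$, whenever the zeros are distributed regularly enough. The required regularity was left unspecified. Ki \cite{Ki} proved the prediction for the Riemann $\Xi$-function, and Gunns and Hughes \cite{GH} extended his result to a class of $L$-functions. Pemantle and Subramanian \cite{PS} proved convergence in distribution to a lattice when the zeros form a Poisson process. The most general theorem known to us is due to Campbell, O'Rourke and Renfrew \cite{COR}. It is proved by finite free probability and concerns even functions with real zeros whose counting function varies regularly.

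Below $c,c_0,c_1,\dots$ are positive absolute constants, unless a dependence is indicated, and $\theta$ stands for a complex quantity with $|\theta|\le1$.

To $f\in\LL_\Delta$ we attach the function $g\in\LL_0$ defined by
\begin{equation}\label{defg}
f(z)=g(z)q(z),\qquad
q(z):=\prod_{\Im\rho_j>0}\Big(1+\frac{(\Im\rho_j)^2}{(z-\Re\rho_j)^2}\Big).
\end{equation}
Its zeros are the real parts of the zeros of $f$, and $g=f$ if $\Delta=0$. Put $h:=g'/g$ and consider the equation
\begin{equation}\label{sub}
w\,h(w)=n .
\end{equation}
Suppose that $g$ is a polynomial of degree $N>n$, and let $F$ be the reciprocal Cauchy transform of the empirical distribution of its zeros. Then \eqref{sub} is the case $z=0$ of the equation $z=tw-(t-1)F(w)$, with $t=N/(N-n)$, for the subordination function of the $t$-th free convolution power. In \cite{CG} this equation is studied by means of Nevanlinna functions, which also appear below.

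For a solution $w=u+iv$ of \eqref{sub} with $v>0$ denote
\begin{equation}\label{par}
r:=|w|,\qquad \beta:=\frac{nu}{r^2},\qquad \kappa:=\frac{nv}{r^2},\qquad
V:=v^2\Big|h'(w)+\frac n{w^2}\Big| .
\end{equation}

\begin{theorem}\label{th1}
For all $R,E\ge1$ there exist constants $V_0(R,E)>0$ and $c(R,E)$ with the following property. Let $f\in\LL_\Delta$, $n\ge1$, and let $w\in\C^+$ solve \eqref{sub}. If $n\Delta^2\le Er^2$ and $V\ge V_0(R,E)$, then
\begin{equation}\label{exp}
f^{(n)}(z)=Ae^{\beta z}\Big(\cos(\kappa z+\varphi)+\frac{c(R,E)\,\theta}V\Big),
\qquad z\in\C,\quad |z|\le R/\kappa .
\end{equation}
Here $A=n!\,v\,r^{-n-1}|f(w)|\sqrt{2/(\pi V)}>0$, and $\varphi\in[-\pi,\pi]$ does not depend on $z$.
\end{theorem}

The proof is a saddle point argument. Saddle points underlie the heuristics of Berry \cite{Be}, and Gorin and Kleptsyn \cite{GK} used them to obtain lattice limits for derivatives of polynomials. What matters in \eqref{exp} is that the constants do not depend on $f$.

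Our main result requires no information on the distribution of the zeros within the strip.

\begin{theorem}\label{th2}
Let $f\in\LL_\Delta$ be transcendental, and assume that
\begin{equation}\label{growth}
\max_{-3r\le x\le 3r}|f(x)|<M_f(r)\quad\text{for all large } r .
\end{equation}
Then $f$ has the cosine property, and the error in \eqref{cos} is $O(1/n)$ on compact sets.
\end{theorem}

Condition \eqref{growth} holds for every transcendental $f$ of at most polynomial growth on $\R$. The order $1/n$ cannot be improved, see Remark~\ref{opt}.

\begin{corollary}\label{cor1}
Let $f\in\LL_\Delta$ be nonconstant and bounded on $\R$. Then \eqref{cos} holds with error $O(1/n)$ and with bounded $C_n$ and $D_n$. If $f$ is not of exponential type, then $C_n,D_n\to0$, and every open interval of $\R$ contains a zero of $f^{(n)}$ for all large $n$.
\end{corollary}

This applies to the $\Xi$-function without the Riemann hypothesis. It also applies to the Airy function, all of whose zeros are negative. The last assertion is of the kind predicted by P\'olya \cite{Po} for functions of order greater than one which are bounded on $\R$.

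If $f$ is large on the real axis, a condition on the zeros is needed. Let $N(r,\lambda)$ be the smaller of the numbers of zeros of $f$ with real part in $[r,r+\lambda]$ and in $[-r-\lambda,-r]$.

\begin{theorem}\label{th3}
Let $f\in\LL_\Delta$. Assume that, for some function $\lambda(r)>0$, we have $N(r,\lambda(r))\to\infty$ as $r\to\infty$ and
\begin{equation}\label{gap}
N(r,\lambda(r))>\frac{9\lambda(r)^2}{r^2}\log M_f(3r)\quad\text{for all large } r .
\end{equation}
Then $f$ has the cosine property. If, in addition, $N(r,\lambda)\ge c(f)\lambda$ for $\lambda(r)\le\lambda\le r$ and large $r$, then $C_n$ and $D_n$ can be taken bounded.
\end{theorem}

Let $d(r)$ be the length of the longest open subinterval of $[-r,r]$ containing no real part of a zero of $f$. Let $n_\pm(r)$ be the number of zeros $\rho$ with $0<\pm\Re\rho\le r$.

\begin{corollary}\label{cor2}
A function $f\in\LL_\Delta$ has the cosine property in each of the following cases:
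\begin{enumerate}
\item[(a)] $f$ has order at most one and $d(r)=O(r^\delta)$ for some $0\le\delta<1/2$;
\item[(b)] $f$ is of exponential type and $d(r)=o(\sqrt r)$;
\item[(c)] $n_+$ and $n_-$ vary regularly with positive indices, and $\log M_f(r)=O(\min\{n_+(r),n_-(r)\})$.
\end{enumerate}
\end{corollary}

For the Poisson model of \cite{PS} the order is one and $d(r)=O(\log r)$ almost surely, so (a) gives the cosine property almost surely. The next example shows that $o(\sqrt r)$ in (b) cannot be replaced by $O(\sqrt r)$. It also shows that regularity of the counting functions alone does not imply \eqref{cos}.

\begin{proposition}\label{ex}
The function $f(z)=e^z\cos^2\!\sqrt z\,\cosh^2\!\sqrt z$ belongs to $\LL_0$, is of exponential type, and satisfies $d(r)=O(\sqrt r)$ and $n_\pm(r)=\frac2\pi\sqrt r+O(1)$. It does not have the cosine property.
\end{proposition}

For even functions with real zeros, which is the setting of \cite{COR}, we obtain a complete answer.

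\begin{theorem}\label{th4}
An even transcendental function $f\in\LL_0$ has the cosine property if and only if
\begin{equation}\label{Sigma}
\Sigma(r):=ar^2+\sum_{\rho_j>0}\frac{r^2\rho_j^2}{(r^2+\rho_j^2)^2}\to\infty,\qquad r\to\infty .
\end{equation}
In this case one can take $B_n=D_n=0$ for even $n$.
\end{theorem}

For instance, \eqref{Sigma} holds if there are infinitely many positive zeros and the ratio of consecutive ones tends to one. It fails if $a=0$ and the zeros are $\pm2^j$, $j\ge1$. For functions which are not even we do not obtain a necessary and sufficient condition.

\section{Auxiliary results}

We begin with two estimates for Nevanlinna functions.

\begin{lemma}\label{nev}
Let $K$ be analytic in $\C^+$ with $\Im K<0$, and let $w=u+iv\in\C^+$. Then
\begin{equation}\label{pick}
|K'(\zeta)|\le\frac{|K(\zeta)|}{\Im\zeta},\qquad\zeta\in\C^+,
\end{equation}
and
\begin{equation}\label{area}
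\iint_{y>0,\ |x+iy-u|\le3v}|K(x+iy)|\,dx\,dy\le c\,v^2|K(w)| .
\end{equation}
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma gives \eqref{pick}. By the Nevanlinna representation \cite[Chapter~3]{Ak},
\[
-K(u+v\omega)=a_0+b_0\omega+\int_\R\Big(\omega+\frac{1+\omega^2}{t-\omega}\Big)\tau(dt),\qquad\omega\in\C^+,
\]
where $a_0$ is real, $b_0\ge0$, $\tau\ge0$ and $a_0+i(b_0+\tau(\R))=-K(w)$. The integral of $|t-\omega|^{-1}$ over the disc $|\omega|\le3$ is bounded uniformly in $t$. This proves \eqref{area}.
\end{proof}

In the rest of this section $g\in\LL_0$ has parameters $a,b,m$ as in \eqref{class}, and $x_j$ runs over all its zeros, including those at the origin. For $h=g'/g$ we have
\begin{equation}\label{h}
-\Im h(\zeta)=\Im\zeta\,\Big(2a+\sum_j\frac1{|\zeta-x_j|^2}\Big),\qquad
-h'(\zeta)=2a+\sum_j\frac1{(\zeta-x_j)^2}.
\end{equation}
The inequality $|(1-z)e^z|\le e^{|z|^2/2}$ shows that $\log M_g(r)\le c(g)r^2$ for $r\ge1$.

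\begin{lemma}\label{conc}
For every $\varrho>0$ the function
\[
p_\varrho(x):=\log\big|g\big(x+i\sqrt{\varrho^2-x^2}\big)\big|,\qquad-\varrho\le x\le\varrho,
\]
is concave. If $g$ is transcendental, it attains its maximum at exactly one point.
\end{lemma}

\begin{proof}
If $|\zeta|=\varrho$ and $\Re\zeta=x$, then $\log|\zeta-x_j|=\frac12\log(\varrho^2-2xx_j+x_j^2)$ and $\Re(-a\zeta^2)=a\varrho^2-2ax^2$. The remaining terms of $\log|g(\zeta)|$ are linear in $x$. Hence $p_\varrho$ is strictly concave unless $g=c_gz^me^{bz}$. In that case it is linear with slope $b$, and $b\ne0$ if $g$ is transcendental.
\end{proof}

Let $g$ be transcendental and $n>m$. The function $M_g(r)r^{-n}$ tends to infinity as $r\to0$ and as $r\to\infty$. As in Hayman's method \cite{Ha}, let $r_n$ be a point where it is minimal. Let $w_n$ be the unique point with $\Im w_n\ge0$, $|w_n|=r_n$ and $|g(w_n)|=M_g(r_n)$.

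\begin{lemma}\label{saddle}
We have $w_nh(w_n)=n$ and
\begin{equation}\label{ineq}
2a+\sum_j\frac1{|w_n-x_j|^2}\le\frac n{r_n^2}.
\end{equation}
Moreover $r_n\to\infty$, and $n\le\log M_g(er_n)\le c(g)r_n^2$ for large $n$.
\end{lemma}

\begin{proof}
The function $\vartheta\mapsto\log|g(w_ne^{i\vartheta})|$ is maximal at $\vartheta=0$, so $w_nh(w_n)$ is real. Let $w(r)$ be the point of maximal modulus of $g$ on the closed upper semicircle of radius $r$. By uniqueness, $w(r)\to w_n$ as $r\to r_n$. Therefore
\begin{align*}
n\log\frac r{r_n}\le\log\frac{M_g(r)}{M_g(r_n)}
&\le\log|g(w(r))|-\log\Big|g\Big(\frac{r_n}rw(r)\Big)\Big|\\
&=\big(w_nh(w_n)+o(1)\big)\log\frac r{r_n}.
\end{align*}
Letting $r\to r_n$ from both sides, we get $w_nh(w_n)=n$.

If $w_n$ is not real, taking imaginary parts in $h(w_n)=n/w_n$ gives \eqref{ineq} with equality. If $w_n$ is real, the second derivative of $\log|g(w_ne^{i\vartheta})|$ at $\vartheta=0$ equals $-n-r_n^2h'(w_n)$. It is nonpositive, and \eqref{ineq} follows from \eqref{h}.

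Finally, the choice of $r_n$ gives $e^n\le M_g(er_n)/M_g(r_n)$. The ratio $M_g(er)/M_g(r)$ is bounded on every interval $(0,r_0]$. Hence $r_n\to\infty$, so that $M_g(r_n)\ge1$ for large $n$, and the last assertion follows.
\end{proof}

\section{Passage to functions with real zeros}

Let $f\in\LL_\Delta$. A pair of conjugate zeros $\rho=\alpha+i\gamma$ and $\bar\rho$ contributes to \eqref{class} the factor
\[
|\rho|^{-2}\big((z-\alpha)^2+\gamma^2\big)e^{2\alpha z/|\rho|^2}.
\]
The function $g$ in \eqref{defg} is obtained by deleting the term $\gamma^2$ in each of these factors. For $\alpha\ne0$, which excludes only finitely many pairs, the new factor equals
\[
\Big(1-\frac{\gamma^2}{|\rho|^2}\Big)\Big[\Big(1-\frac z\alpha\Big)e^{z/\alpha}\Big]^2
\exp\Big(-\frac{2\gamma^2z}{\alpha|\rho|^2}\Big).
\]
Since $|\gamma|\le\Delta$ and $\sum|\rho_j|^{-2}<\infty$, the product converges and $g\in\LL_0$. If $g$ is a polynomial, then $q$ is rational and $f$ is a polynomial. Thus $g$ is transcendental whenever $f$ is.

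For $\zeta=x+iy$ with $y\ge0$ put
\[
\zeta^*:=x+i\sqrt{y^2+\Delta^2}.
\]
The following comparison is in the spirit of the classical arguments for zeros in a strip, cf.\ \cite{dB}.

\begin{lemma}\label{comp}
For $\zeta=x+iy$, $y\ge0$, we have
\begin{equation}\label{comp1}
|g(x)|\le|f(x)|,\qquad|f(\zeta)|\le|g(\zeta^*)|,\qquad|g(\zeta)|\le|f(\zeta+i\Delta)|.
\end{equation}
In particular, $M_f(r)\le M_g(\sqrt{r^2+\Delta^2})$ and $M_g(r)\le M_f(r+\Delta)$.
\end{lemma}

\begin{proof}
We compare the products factor by factor. The modulus of each factor common to $f$ and $g$ is nondecreasing in $y\ge0$ for fixed $x$. For a conjugate pair, we have $(x-\alpha)^2\le(x-\alpha)^2+\gamma^2$ and
\begin{gather*}
|(\zeta-\alpha)^2+\gamma^2|\le|\zeta-\alpha|^2+\Delta^2=|\zeta^*-\alpha|^2,\\
|\zeta-\alpha|^2\le|\zeta+i\Delta-\rho|\,|\zeta+i\Delta-\bar\rho| .
\end{gather*}
This proves \eqref{comp1}. The last assertion follows from $|\zeta^*|^2=|\zeta|^2+\Delta^2$ and the symmetry of $f$ and $g$ about the real axis.
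\end{proof}

\section{The subordination equation}

In this section $w=u+iv\in\C^+$ solves \eqref{sub}, and $g$ is not a constant multiple of $z^n$. We use the notation \eqref{par} and put $\sigma:=v/r\in(0,1]$. By \eqref{h},
\begin{equation}\label{basic}
2a+\sum_j\frac1{|w-x_j|^2}=\frac n{r^2},\qquad\text{hence}\qquad
|h'(w)|\le\frac n{r^2}\quad\text{and}\quad V\le2n\sigma^2 .
\end{equation}

The next lemma splits off the quadratic factor with roots $w$ and $\bar w$. The remaining factor is the negative of a Nevanlinna function, which accounts for the uniformity of all later estimates.

\begin{lemma}\label{fact}
For $\zeta\in\C^+$,
\begin{equation}\label{fact1}
h(\zeta)-\frac n\zeta=\frac{(\zeta-w)(\zeta-\bar w)}{\zeta^2}\,K(\zeta),
\end{equation}
where
\begin{equation}\label{K}
K(\zeta):=-2a\zeta+\sum_j\frac{x_j\zeta}{(\zeta-x_j)|w-x_j|^2}.
\end{equation}
We have $\Im K<0$ in $\C^+$, and
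\begin{equation}\label{VK}
V=\frac{2v^3}{r^2}|K(w)|,\qquad
-\Im K(w)=v\Big(2a+\sum_j\frac{x_j^2}{|w-x_j|^4}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The function $th(t)-n$ vanishes at $t=w$ and $t=\bar w$. Its second divided difference at the nodes $\zeta,w,\bar w$ is therefore $(\zeta h(\zeta)-n)/((\zeta-w)(\zeta-\bar w))$.

We compute the same divided difference term by term. The term $-2at^2$ contributes $-2a$. A zero $x_j$ enters $th(t)$ through $x_j/(t-x_j)$ plus an affine function of $t$, and contributes $x_j(\zeta-x_j)^{-1}|w-x_j|^{-2}$. The other terms are affine. This proves \eqref{fact1}.

Since $x_j\zeta/(\zeta-x_j)=x_j+x_j^2/(\zeta-x_j)$, we get
\[
-\Im K(\zeta)=\Im\zeta\,\Big(2a+\sum_j\frac{x_j^2}{|\zeta-x_j|^2|w-x_j|^2}\Big).
\]
This is positive unless $K\equiv0$, which is the excluded case $h(\zeta)=n/\zeta$. Differentiating \eqref{fact1} at $w$ gives the formula for $V$.
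\end{proof}

Introduce the variable $s$ by $\zeta(s):=we^{i\sigma s}$. For $|s|\le1/4$ we have
\begin{equation}\label{disc}
|\zeta(s)-w|\le\tfrac43v|s|\le v/3 .
\end{equation}
Let $\Psi$ be the analytic function in this disc defined by
\[
e^{\Psi(s)}=\frac{g(\zeta(s))\,\zeta(s)^{-n}}{g(w)\,w^{-n}},\qquad\Psi(0)=0,
\]
and put $\Lambda:=2i\sigma^2vK(w)$. By Lemma~\ref{fact}, $|\Lambda|=V$ and $\Re\Lambda>0$.

\begin{lemma}\label{local}
For $|s|\le1/4$,
\[
\Psi'(s)=-\Lambda s\,(1+c\theta|s|),\qquad\Psi(s)=-\tfrac12\Lambda s^2(1+c\theta|s|).
\]
\end{lemma}

\begin{proof}
With $\zeta=\zeta(s)$, formula \eqref{fact1} gives
\[
\Psi'(s)=i\sigma\cdot\frac{\zeta-w}\zeta\cdot(\zeta-\bar w)\cdot K(\zeta).
\]
By \eqref{disc} and \eqref{pick}, the last three factors equal $i\sigma s$, $2iv$ and $K(w)$, respectively, each up to a factor $1+c\theta|s|$. This proves the first relation, and integration gives the second.
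\end{proof}

\section{Local asymptotic expansion}

We now prove Theorem~\ref{th1}. In this section the constants in $O(\cdot)$ depend on $R$ and $E$ only, and $V_0(R,E)$ is taken sufficiently large. Since $V>0$, the results of Section~5 apply. By \eqref{basic},
\begin{equation}\label{Delta}
\Delta^2\le\frac{Er^2}n=\frac{Ev^2}{n\sigma^2}\le\frac{2Ev^2}V .
\end{equation}

\emph{The contour.} Choose $\eta$ with $|\eta|=1$, $|\arg\eta|\le\pi/4$ and $\Lambda\eta^2=V$. Then $\Lambda\eta=V\bar\eta$ and $\Re\bar\eta\ge1/\sqrt2$. By Lemma~\ref{local}, there is an absolute constant $\ve\in(0,1/10)$ such that
\begin{equation}\label{e1}
|\Psi(s)+\tfrac12\Lambda s^2|\le\tfrac14V|s|^2\quad\text{for }|s|\le\ve,
\end{equation}
and
\begin{equation}\label{e2}
\Re\Psi(s)\le-\frac{\ve^2V}4,\qquad\pm\Re\Psi'(s)\le-\frac{\ve V}2
\qquad\text{for }|s\mp\ve\eta|\le\ve^2 .
\end{equation}
Let $\mathcal C$ be the path in the $s$-plane, oriented from left to right, consisting of the segment $[-\ve\eta,\ve\eta]$ and the two horizontal segments $s=\pm(\ve\eta+y)$, $y\ge0$. The latter are continued until $\zeta(s)$ first meets the real axis.

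Along $\mathcal C$ the argument of $\zeta(s)$ increases from $0$ to $\pi$, and $re^{-\ve}\le|\zeta(s)|\le re^\ve$. The image of $\mathcal C$ and its reflection in $\R$ thus form a closed curve surrounding the disc $|z|\le r/2$.

Let $|z|\le R/\kappa$. By \eqref{basic},
\begin{equation}\label{z}
\frac{n|z|}r\le\frac R\sigma,\qquad\frac{|z|}r\le\frac{2R}V,\qquad\frac{n|z|^2}{r^2}\le\frac{2R^2}V .
\end{equation}
Cauchy's formula gives $f^{(n)}(z)=I(z)+\overline{I(\bar z)}$, where
\[
I(z):=\frac{n!\,\sigma}{2\pi}\int_{\mathcal C}f(\zeta)\,\zeta^{-n}\Big(1-\frac z\zeta\Big)^{-n-1}ds,\qquad\zeta=\zeta(s).
\]
It follows from \eqref{z} that on $\mathcal C$
\begin{equation}\label{Y}
\Big(1-\frac z\zeta\Big)^{-n-1}=\exp\Big(\frac{nz}w+Y(s)+O(V^{-1})\Big),\qquad
Y(s):=\frac{nz}w\big(e^{-i\sigma s}-1\big),
\end{equation}
and that $|Y(s)|\le2R|s|$ whenever $|\Im s|\le1/4$.

\emph{The middle segment.} If $|\zeta-w|\le v/3$, then $|\zeta-x|\ge\frac23|w-x|\ge\frac23v$ for all real $x$. By \eqref{Delta}, each factor of $q(\zeta)$ then differs from $1$ by at most $1/2$. Each conjugate pair of zeros of $f$ gives a double zero of $g$, so \eqref{basic} yields
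\begin{equation}\label{q}
|\log q(\zeta)|\le\frac94\Delta^2\sum_j\frac1{|w-x_j|^2}\le3E .
\end{equation}
In particular, $|g(w)|\le e^{3E}|f(w)|$, and $f(w)\neq0$.

The function $\log q(\zeta(s))-\log q(w)+Y(s)$ is analytic and $O(1)$ for $|s|\le1/4$, and it vanishes at $s=0$. Apply Taylor's formula with Cauchy's estimates to it and to $\Psi(s)+\frac12\Lambda s^2$. For $s=\eta t$, $-\ve\le t\le\ve$, the integrand of $I(z)$ takes the form
\[
f(w)\,w^{-n}e^{nz/w}\exp\big(-\tfrac12Vt^2+X(t)\big),
\]
where
\[
X(t)=\alpha_1t+\alpha_3Vt^3+O(t^2+Vt^4+V^{-1})
\]
and $\alpha_1,\alpha_3=O(1)$ do not depend on $t$. By \eqref{e1}, also $|X(t)|\le\frac14Vt^2+O(1)$. Hence
\[
e^{X(t)}=1+\alpha_1t+\alpha_3Vt^3+O\big((t^2+Vt^4+V^2t^6+V^{-1})e^{Vt^2/4}\big).
\]
The odd terms integrate to zero. The contribution of the middle segment to the integral is therefore
\begin{equation}\label{mid}
f(w)\,w^{-n}e^{nz/w}\,\eta\sqrt{2\pi/V}\,\big(1+O(V^{-1})\big).
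\end{equation}

\emph{The horizontal segments.} Their images are arcs of circles centred at the origin. We treat the arc $\zeta=\zeta_+e^{i\sigma y}$, $y\ge0$, where $\zeta_+:=\zeta(\ve\eta)$. The other arc is treated in the same way, with the lower signs in \eqref{e2}.

By \eqref{disc} and \eqref{Delta},
\[
|\zeta_+^*-\zeta_+|\le\frac{\Delta^2}{2\Im\zeta_+}\le\frac{2Ev}V .
\]
Hence $\Im\zeta_+^*\le2\Im\zeta_+$, and $\zeta_+^*=\zeta(s^*)$ with $|s^*-\ve\eta|=O(V^{-1})\le\ve^2$.

Put $\varrho:=|\zeta_+^*|$. For real $y$ near zero, $\Re\Psi(s^*+y)$ differs from $p_\varrho(\Re\zeta(s^*+y))$ by a constant. Differentiating at $y=0$ and using \eqref{e2}, we get
\begin{equation}\label{slope}
p_\varrho'(\Re\zeta_+)=\frac{-\Re\Psi'(s^*)}{\sigma\,\Im\zeta_+^*}\ge\frac{\ve V}{4\sigma\,\Im\zeta_+}.
\end{equation}
For $0\le\vartheta\le\vartheta'\le\pi$, concavity of the sine gives
\[
\cos\vartheta-\cos\vartheta'=2\sin\frac{\vartheta+\vartheta'}2\sin\frac{\vartheta'-\vartheta}2\ge\frac{\vartheta'-\vartheta}\pi\,\sin\vartheta .
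\]
Thus $\Re\zeta_+-\Re\zeta\ge\sigma y\,\Im\zeta_+/\pi$ on our arc. For every $\zeta$ on the arc, $|\zeta^*|=\varrho$ and $\Re\zeta^*=\Re\zeta$. Lemmas~\ref{comp} and \ref{conc} and the bound \eqref{slope} now show that
\[
\log|f(\zeta)|\le p_\varrho(\Re\zeta)\le\log|g(\zeta_+^*)|-\frac{\ve Vy}{4\pi}.
\]
Furthermore,
\[
|g(\zeta_+^*)|=|g(w)|\,r^{-n}\varrho^ne^{\Re\Psi(s^*)},\qquad
\frac{\varrho^n}{|\zeta|^n}=\Big(1+\frac{\Delta^2}{|\zeta_+|^2}\Big)^{n/2}\le e^E .
\]
By \eqref{e2}, \eqref{Y} and \eqref{q}, the modulus of the integrand on this segment is at most
\[
O(1)\,\big|f(w)w^{-n}e^{nz/w}\big|\exp\Big(-\frac{\ve^2V}4-\frac{\ve Vy}{4\pi}+2Ry\Big).
\]
For $V\ge V_0$ its integral over $y\ge0$ is absorbed by the error term in \eqref{mid}.

\emph{Conclusion.} Define $A>0$ and $\varphi\in[-\pi,\pi]$ by
\[
\tfrac12Ae^{-i\varphi}=n!\,\sigma\eta\,(2\pi V)^{-1/2}f(w)w^{-n}.
\]
Since $n/w=\beta-i\kappa$, we have shown that
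\[
I(z)=\tfrac12Ae^{\beta z}e^{-i(\kappa z+\varphi)}\big(1+O(V^{-1})\big).
\]
Adding $\overline{I(\bar z)}$ gives \eqref{exp}. Theorem~\ref{th1} is proved.\qed

\medskip
For transcendental $f$ we apply the theorem at the points $w_n$ of Section~3. The corresponding quantities \eqref{par} are denoted by $r_n,\beta_n,\kappa_n,V_n$.

\begin{proposition}\label{red}
Let $f\in\LL_\Delta$ be transcendental. Suppose that $w_n\notin\R$ for large $n$ and that $V_n\to\infty$. Then \eqref{cos} holds with $C_n=1/\kappa_n$, $B_n=-\beta_n/\kappa_n$ and $|D_n|\le\pi C_n$. The error is $O(1/V_n)$ on compact sets.
\end{proposition}

\begin{proof}
By Lemma~\ref{saddle}, $n\Delta^2/r_n^2$ is bounded, so Theorem~\ref{th1} applies with $E$ independent of $n$. Put $D_n=-\varphi/\kappa_n$ and $A_n=A^{-1}e^{-\beta_nD_n}$, and replace $z$ by $C_nz+D_n$ in \eqref{exp}.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

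The following estimate shows that, if $V$ is small, then $g$ is large somewhere on the real axis.

\begin{proposition}\label{real}
In the setting of Section~5 there is a real $x$ with $r\le|x|\le2r$ such that
\begin{equation}\label{real1}
\log|g(x)|\ge\log|g(w)|+\frac{n\sigma}3-c_0V .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $g(z)$ by $g(-z)$ and $w$ by $-\bar w$ if necessary, we assume that $u\ge0$. Then $0\le r-u\le v$. The rectangle $[r+v/2,r+v]\times(0,v]$ lies in the domain of integration in \eqref{area}. By Fubini's theorem there is $x\in[r+v/2,r+v]$ with
\[
\int_0^v|K(x+iy)|\,dy\le c\,v|K(w)| .
\]
Join $w$ to $x+iv$ by a horizontal segment, and $x+iv$ to $x$ by a vertical one. The horizontal segment has length at most $2v$, and on it $|K|\le e^2|K(w)|$ by \eqref{pick}. On both segments $|\zeta|\ge r$, $|\zeta-w|\le3v$ and $|\zeta-\bar w|\le3v$. Integrating \eqref{fact1} along this path and using \eqref{VK}, we get
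\[
\Big|\log\frac{|g(x)|}{x^n}-\log\frac{|g(w)|}{r^n}\Big|\le c\,\frac{v^3}{r^2}|K(w)|\le c_0V .
\]
Since $\log(x/r)\ge\log(1+\sigma/2)\ge\sigma/3$, this proves \eqref{real1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For large $r$ we have $r':=\sqrt{r^2-\Delta^2}\ge2r/3$. By \eqref{growth} and Lemma~\ref{comp},
\begin{equation}\label{gg}
\max_{-2r\le x\le2r}|g(x)|\le\max_{-3r'\le x\le3r'}|f(x)|<M_f(r')\le M_g(r).
\end{equation}
Since $r_n\to\infty$ and $|g(w_n)|=M_g(r_n)$, the point $w_n$ is not real for large $n$. Put $\sigma_n=\Im w_n/r_n>0$. By \eqref{real1}, \eqref{gg} and \eqref{basic},
\[
\frac{n\sigma_n}3\le c_0V_n\le2c_0n\sigma_n^2 .
\]
Hence $\sigma_n\ge1/(6c_0)$, and consequently
\[
V_n\ge\frac n{18c_0^2}.
\]
Proposition~\ref{red} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We may assume that $|f|\le1$ on $\R$. Then $f$ is transcendental and satisfies \eqref{growth}, so Theorem~\ref{th2} applies. Also $|g|\le1$ on $\R$, and \eqref{real1} gives $c_0V_n\ge\log M_g(r_n)$. By \eqref{basic} and Lemma~\ref{comp}, for large $n$,
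\begin{equation}\label{kap}
\kappa_n=\frac{n\sigma_n}{r_n}\ge\frac{V_n}{2r_n}\ge\frac{\log M_f(\sqrt{r_n^2-\Delta^2})}{2c_0r_n}.
\end{equation}

Put $T:=\liminf_{r\to\infty}r^{-1}\log M_f(r)$. For $\zeta\in\C^+$ and $r\ge2|\zeta|$, the harmonic measure at $\zeta$ of the curved boundary of the upper half-disc of radius $r$ is at most $c\,\Im\zeta/r$. If $T<\infty$, the two-constants theorem therefore gives $\log|f(\zeta)|\le cT|\Im\zeta|$ in $\C$. Hence $T>0$, since $f$ is nonconstant, and $T=\infty$ unless $f$ is of exponential type.

By \eqref{kap}, the numbers $C_n=1/\kappa_n$ and $D_n$ are bounded, and they tend to zero if $T=\infty$. In the latter case $f^{(n)}$ has real zeros tending to the origin. Applying this to the real translates of $f$ gives the last assertion.
\end{proof}

\begin{remark}\label{opt}
For $f(z)=e^{-z^2/2}$ no choice of the parameters gives the error $o(1/n)$ in \eqref{cos}. Indeed, $f^{(n+2)}+zf^{(n+1)}+(n+1)f^{(n)}=0$. The left-hand side $G$ of \eqref{cos} therefore satisfies
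\[
G''+(\lambda_1+C_n^2z)G'+(\lambda_2-B_nC_n^2z)G=0,
\]
where $\lambda_1=C_nD_n-2B_n$ and $\lambda_2=(n+1)C_n^2-B_n^2-B_n\lambda_1$. Suppose that $G=\cos z+o(1/n)$ on compact sets. The functions $\cos z$, $\sin z$, $z\cos z$, $z\sin z$ are linearly independent, so $\lambda_1$, $C_n^2$ and $\lambda_2-1$ are all $o(1/n)$. This contradicts the inequality $\lambda_2\le(n+1)C_n^2+\lambda_1^2/4$.
\end{remark}

\section{Proof of Theorem~\ref{th3}}

The function $f$ has infinitely many zeros and is therefore transcendental. Let $n$ be large, and write $w=w_n=u+iv$, $r=r_n$, $\lambda=\lambda(r)$ and $N=N(r,\lambda)$. By symmetry we may assume that $u\ge0$. At this stage $v=0$ is not excluded. By Lemmas~\ref{saddle} and \ref{comp},
\[
n\le\log M_g(er)\le\log M_f(3r).
\]

At least $N$ zeros $x_j$ of $g$ lie in $[r,r+\lambda]$. Each of them satisfies
\[
|w-x_j|\le\sqrt2\,v+\lambda\le3\max\{v,\lambda\}.
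\]
Hence \eqref{ineq} and \eqref{gap} give
\[
\frac N{9\max\{v,\lambda\}^2}\le\frac n{r^2}<\frac N{9\lambda^2}.
\]
It follows that $v>\lambda$. In particular $w$ is not real, and \eqref{VK} yields
\[
V_n\ge\frac{2v^4}{r^2}\sum_{r\le x_j\le r+\lambda}\frac{x_j^2}{|w-x_j|^4}\ge\frac{2N}{81}\to\infty .
\]
By Proposition~\ref{red}, $f$ has the cosine property.

Finally, \eqref{basic} gives
\[
\kappa_n\ge v\sum_{r\le x_j\le r+v}\frac1{|w-x_j|^2}\ge\frac{N(r,v)}{9v},
\]
where $\lambda(r)<v\le r$. Under the additional assumption $\kappa_n$ is bounded away from zero, so $C_n$ and $D_n$ are bounded.\qed

\begin{proof}[Proof of Corollary~\ref{cor2}]
In case (a) take $\lambda(r)=r^{\delta'}$ with $\delta<\delta'<1/2$. Then $N(r,\lambda(r))\to\infty$, while the right-hand side of \eqref{gap} tends to zero.

In case (b) take $\lambda(r)=\sqrt r$. Again $N(r,\lambda(r))\to\infty$, and the right-hand side of \eqref{gap} is bounded.

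In case (c) put $\nu(r)=\min\{n_+(r),n_-(r)\}$ and take $\lambda(r)=\ve r$ with $0<\ve<1$. By regular variation, for large $r$,
\[
N(r,\ve r)\ge c_1(f)\,\ve\,\nu(r),\qquad\log M_f(3r)\le c_2(f)\,\nu(r),
\]
with constants independent of $\ve$. Since $\nu(r)\to\infty$, Theorem~\ref{th3} applies as soon as $\ve<c_1(f)/(9c_2(f))$.
\end{proof}

\section{Proof of Theorem~\ref{th4}}

Here $g=f$. Since $f$ is even, the uniqueness in Lemma~\ref{conc} forces $w_n=ir_n$. Pairing the zeros $\pm x_j$ in \eqref{K} shows that $K(w_n)$ is purely imaginary. Hence \eqref{VK} gives $V_n=4\Sigma(r_n)$. By Proposition~\ref{red}, condition \eqref{Sigma} implies the cosine property.

Conversely, assume the cosine property and let $n$ run through the even integers. Since $D_n/C_n$ is bounded, every subsequence has a further subsequence along which
\[
G_n(z):=A_n'e^{B_nz}f^{(n)}(C_nz)\to\cos(z+\varphi)
\]
locally uniformly, for some real $A_n'$ and $\varphi$. Evenness gives $G_n(z)=e^{2B_nz}G_n(-z)$. Evaluating this at a real $z\ne0$ with $\cos(z\pm\varphi)\ne0$, we see that $B_n$ has a finite limit $B$. Then $\cos(z+\varphi)=e^{2Bz}\cos(z-\varphi)$ for all $z$, which forces $B=0$ and $\sin\varphi=0$.

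It follows that $f^{(n)}(C_nz)/f^{(n)}(0)\to\cos z$ along all even $n$. This proves the last assertion of the theorem. Comparing Taylor coefficients, we also obtain
\begin{equation}\label{ratio}
\frac{f^{(2k)}(0)\,f^{(2k+4)}(0)}{f^{(2k+2)}(0)^2}\to1,\qquad k\to\infty .
\end{equation}

Put $e_k:=|f^{(2k)}(0)|/(2k)!$. Then
\[
\sum_ke_kr^{2k}=|c_f|\,r^me^{ar^2}\prod_{\rho_j>0}\Big(1+\frac{r^2}{\rho_j^2}\Big),
\]
and $e_k>0$ for all $k\ge m/2$. By \eqref{ratio}, $e_ke_{k+2}/e_{k+1}^2\to1$.

Let $\xi_r$ be a random variable with $P(\xi_r=k)$ proportional to $e_kr^{2k}$. By the product formula, $\xi_r-m/2$ is distributed as the sum of independent variables: a Poisson variable with mean $ar^2$ and Bernoulli variables with means $r^2/(r^2+\rho_j^2)$. Its variance is therefore $\Sigma(r)$.

Let $k=k(r)$ be a mode of $\xi_r$. Then $k(r)\to\infty$ as $r\to\infty$. The ratios $\pi_l:=r^2e_{l+1}/e_l$ satisfy $\pi_k\le1\le\pi_{k-1}$, and $\pi_{l+1}/\pi_l\to1$ as $l\to\infty$, uniformly in $r$. Hence, for each fixed $l\ge0$,
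\[
\frac{P(\xi_r=k+l)}{P(\xi_r=k)}\to1,\qquad r\to\infty .
\]
It follows that $\max_lP(\xi_r=l)\to0$. By Chebyshev's inequality, $\Sigma(r)\to\infty$.\qed

\section{Asymptotic expansion at the critical gap size}

In this section we prove Proposition~\ref{ex}. Write $f(z)=e^zH(z)$ with $H(z)=\cos^2\!\sqrt z\,\cosh^2\!\sqrt z$. The entire function $H$ has order $1/2$, and its zeros are the double zeros $\pm\pi^2(j-\frac12)^2$, $j\ge1$. This gives the stated properties of $f$, $d(r)$ and $n_\pm(r)$.

Fix $R$ and let $|z|\le R$. Cauchy's formula on the circle of radius $n$ about the point $\sqrt n\,z$ gives
\[
f^{(n)}(\sqrt n\,z)=\frac{n!\,e^{n+\sqrt n\,z}}{2\pi n^{n+1/2}}
\int_{-\pi\sqrt n}^{\pi\sqrt n}e^{E_n(s)}H(y_n(s))\,ds,
\]
where
\[
E_n(s):=n\Big(e^{is/\sqrt n}-1-\frac{is}{\sqrt n}\Big),\qquad
y_n(s):=\sqrt n\,z+ne^{is/\sqrt n}.
\]
We have $\Re E_n(s)\le-2s^2/\pi^2$, and $E_n(s)\to-s^2/2$ for fixed $s$.

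Choose $\sqrt{y_n(s)}$ with nonnegative real part. Since $|y_n(s)-n|\le\sqrt n\,(|s|+R)$, we have $|\sqrt{y_n(s)}-\sqrt n|\le|s|+R$. Hence
\[
e^{-2\sqrt n}|H(y_n(s))|\le e^{4(|s|+R)}.
\]
For fixed $s$, uniformly in $|z|\le R$, we have $2\sqrt{y_n(s)}=2\sqrt n+z+is+o(1)$, and therefore
\[
e^{-2\sqrt n}H(y_n(s))=\tfrac18e^{z+is}\big(1+\cos(2\sqrt n+z+is)\big)+o(1).
\]
The means of $e^{is}$ and $e^{(i\mp1)s}$ with respect to the standard Gaussian law are $e^{-1/2}$ and $e^{\mp i}$. By dominated convergence and Stirling's formula,
\begin{equation}\label{crit}
f^{(n)}(\sqrt n\,z)=\tfrac18e^{2\sqrt n+(\sqrt n+1)z}\Big(e^{-1/2}+\cos(z+2\sqrt n-1)+o(1)\Big),
\end{equation}
uniformly in $|z|\le R$.

Put $\vartheta_0:=\arccos e^{-1/2}\in(0,\pi/2)$. By \eqref{crit} and Hurwitz's theorem, the gaps between the zeros of $f^{(n)}$ nearest to the origin are alternately $(2\vartheta_0+o(1))\sqrt n$ and $(2\pi-2\vartheta_0+o(1))\sqrt n$. The ratio of consecutive gaps does not tend to one, so $f$ does not have the cosine property.\qed

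\end{document}
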